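\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Periodicity of the extremal vector field via circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lejmi's theorem that the extremal vector field of a compact symplectic manifold is periodic when the symplectic class is integral modulo torsion. The proof rests on Stokes' theorem and the integrality of Chern numbers of circle bundles, and it gives an explicit period.
\end{abstract}

\maketitle

\section{Introduction}

On a compact connected symplectic manifold $(M^{2n},\omega)$, every compatible almost-complex structure $J$ has a hermitian Ricci form $\rho^\nabla$ and a hermitian scalar curvature $s^\nabla$. By the work of Fujiki \cite{fuj} and Donaldson \cite{don97}, $s^\nabla$ is a moment map for the action of $\mathrm{Ham}(M,\omega)$ on the space of such structures. The critical points of its $L^2$-norm are the {\it extremal almost-K\"ahler metrics}, which extend those of Calabi \cite{cal}.

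Given a maximal torus $T\subset\mathrm{Ham}(M,\omega)$ and a $T$-invariant $J$, one projects $s^\nabla$ onto the hamiltonians of $T$ and takes the symplectic gradient. The result is the {\it extremal vector field} $Z^T_\omega$, introduced by Futaki and Mabuchi \cite{fut-mab} for K\"ahler manifolds and by Lejmi \cite{lej} in general. The main theorem of \cite{lej} says that $\exp(2\pi\nu Z^T_\omega)=1$ for some positive integer $\nu$ whenever $[\frac{\omega}{2\pi}]$ is integral modulo torsion. The K\"ahler case is due to Nakagawa \cite{nak}.

The theorem comes down to the rationality of two integrals, $\int_Mf^2\omega^n$ and $\int_Mfs^\nabla\omega^n$, up to a power of $2\pi$, where $f$ is a suitably normalized hamiltonian of a circle action. In \cite{lej}, the first is handled by quoting a theorem of Futaki and Mabuchi \cite{fut-mab1}. The second requires a Bochner formula for $\rho^\nabla$, an identity of Tian and Nakagawa, and Duistermaat--Heckman localization. On a polarized K\"ahler manifold one can instead recognize both integrals as coefficients of weight polynomials, by the equivariant Riemann--Roch theorem \cite{don02,sze}. The corresponding expansions in the almost-K\"ahler case were obtained from Bergman kernel asymptotics \cite{kel-lej}.

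Here we obtain both integrals from one elementary lemma, which exhibits them as Chern numbers of circle bundles. We need no localization, index theory, Bochner formula or equivariant de Rham theorem, and no result of \cite{lej} or \cite{fut-mab1}. Two choices keep the argument short. First, we lift the action to the anti-canonical bundle and use only that the vertical part of the lift has mean zero. This is a first order computation, and the curvature is never calculated. Second, we normalize hamiltonians at a fixed point and count the constant $1$ among them. Then $Z^T_\omega$ solves a linear system with integer coefficients, whose determinant serves as $\nu$.

The underlying devices are known. The auxiliary manifold in Lemma \ref{chern} is a finite stage of the Borel construction, and the lemma is a concrete case of equivariant Chern--Weil theory \cite{ati-bot}. The closest precedents are Donaldson's use of such fibrations to compute integrals of hamiltonians on polarized varieties \cite[Sec. 5]{don05}, and Shelukhin's identification of K\"ahler Futaki invariants with characteristic numbers of fibrations over $S^2$ \cite{she}. The lift in Lemma \ref{symp} is Kostant's \cite{kos}. Lemma \ref{ricci} is the almost-K\"ahler form of a divergence formula familiar from Futaki and Morita \cite{fut-mor}. For the equivariant viewpoint on the Ricci form, see also \cite{leg} and, in the almost-K\"ahler setting, \cite{der-hal}. Our contribution is the reduction of the theorem to these few lines, together with the value of $\nu$.

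Sec.~2 fixes conventions and proves the three lemmas. The theorem is stated and proved in Sec.~3, and Sec.~4 collects some complements.

\section{Preliminaries}

Throughout, $(M^{2n},\omega)$ is compact, connected and oriented by $\omega^n$. We call $f$ a {\it hamiltonian} of $X$, and write $X=\mathrm{grad}_\omega f$, if $\omega(X,\cdot)=-df$. The time $t$ flow of $X$ is $\exp(tX)$, and $\mathfrak L$ is the Lie derivative. Pull-backs by projections are omitted from the notation.

\subsection{The hermitian connection}
Let $J$ be an almost-complex structure for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric, and let $D$ be the Levi-Civita connection of $g$. The connection
\begin{equation}\label{nabla}
\nabla_XY=D_XY-\tfrac12J(D_XJ)Y
\end{equation}
preserves $g$ and $J$, so it induces a unitary connection on $K_J^{-1}=\wedge^n_{\mathbb C}(TM,J)$. If $\nabla e=\sqrt{-1}\,\beta\otimes e$ for a local unit section $e$ of $K_J^{-1}$, the hermitian Ricci form is $\rho^\nabla=-d\beta$. The hermitian scalar curvature is defined by
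\begin{equation}\label{scal}
s^\nabla\omega^n=2n\,\rho^\nabla\wedge\omega^{n-1}.
\end{equation}

\subsection{Circle bundles}
A {\it circle bundle} is a principal bundle with group $S^1=\mathbb R/2\pi\mathbb Z$, and we denote its vertical generator by $V$. A {\it connection} is a $V$-invariant real $1$-form $\eta$ with $\eta(V)=1$. Its {\it curvature} is $d\eta$, regarded as a form on the base. For instance, $\nabla$ gives the unit circle bundle of $K_J^{-1}$ a connection of curvature $-\rho^\nabla$.

We use one classical fact \cite{kob,kos}: {\it a closed $2$-form $\alpha$ on a manifold is the curvature of a connection on some circle bundle if and only if $[\frac{\alpha}{2\pi}]$ is integral modulo torsion}, that is, lies in the image of integral cohomology. In particular, on a closed oriented manifold of dimension $2m$, the integral of a product of $m$ curvature forms belongs to $(2\pi)^m\mathbb Z$.

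\begin{definition}
Let $X$ be a vector field on $M$ with $\exp(2\pi X)=1$; the case $X=0$ is allowed. A pair $(\alpha,a)$, consisting of a $2$-form and a function on $M$, is {\it $X$-integral} if there are a circle bundle $P\to M$, a connection $\eta$ and a $V$-invariant lift $\widetilde X$ of $X$ to $P$ such that
\[
\exp(2\pi\widetilde X)=1,\qquad \mathfrak L_{\widetilde X}\eta=0,\qquad d\eta=\alpha,\qquad \eta(\widetilde X)=a .
\]
\end{definition}

\subsection{An integrality formula}
The integral of a form of mixed degree is, as usual, the integral of its top degree part.

\begin{lemma}\label{chern}
Let $k\geq1$. If the pairs $(\alpha_1,a_1),\dots,(\alpha_{n+k},a_{n+k})$ are $X$-integral, then
\[
\int_M\prod_{j=1}^{n+k}(\alpha_j+a_j)\in(2\pi)^n\,\mathbb Z .
\]
\end{lemma}

\begin{proof}
On the unit sphere $S\subset\mathbb C^{k+1}$, let $R$ generate the Hopf action and put $\theta=\sum_l(x_l\,dy_l-y_l\,dx_l)$. Then $\theta$ is $R$-invariant, $\theta(R)=1$ and $\int_S\theta\wedge(d\theta)^k=(2\pi)^{k+1}$. The field $X-R$ generates a free circle action on $M\times S$. The quotient $E$ is a closed manifold of dimension $2(n+k)$, which we orient so that $\int_{M\times S}\theta\wedge\Psi=2\pi\int_E\Psi$ for top degree forms $\Psi$ on $E$.

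Let $(P_j,\eta_j,\widetilde X_j)$ realize $(\alpha_j,a_j)$. The quotient of $P_j\times S$ by the circle action of $\widetilde X_j-R$ is a circle bundle over $E$. The form $\eta_j+a_j\theta$ is invariant under $\widetilde X_j-R$ and vanishes on it. It therefore descends to a connection on this bundle, with curvature
\[
\Omega_j=\alpha_j+a_j\,d\theta+da_j\wedge\theta .
\]
Multiplication by $\theta$ kills the last term, so
\[
2\pi\int_E\prod_j\Omega_j=\int_{M\times S}\theta\wedge\prod_j(\alpha_j+a_j\,d\theta)=(2\pi)^{k+1}\int_M\prod_j(\alpha_j+a_j).
\]
Since $\int_E\prod_j\Omega_j\in(2\pi)^{n+k}\mathbb Z$, the lemma follows.
\end{proof}

\subsection{Two integral pairs}
In the next two lemmas, $X$ satisfies $\exp(2\pi X)=1$.

\begin{lemma}\label{symp}
Suppose that $[\frac{\omega}{2\pi}]$ is integral modulo torsion, that $X=\mathrm{grad}_\omega f$, and that $f(p)\in\mathbb Z$ at some zero $p$ of $X$. Then $(\omega,f)$ is $X$-integral.
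\end{lemma}

\begin{proof}
Choose $(P,\eta)$ with $d\eta=\omega$, and set $\widetilde X=X^h+fV$, where $X^h$ is the horizontal lift. Then $\eta(\widetilde X)=f$ and $\mathfrak L_{\widetilde X}\eta=\omega(X,\cdot)+df=0$. The bundle automorphism $\exp(2\pi\widetilde X)$ covers the identity, so it rotates the fibres by an angle $u\colon M\to S^1$. It preserves $\eta$, so $du=0$. Over $p$ we have $\widetilde X=f(p)V$, whence $u=2\pi f(p)=0$ in $S^1$.
\end{proof}

\begin{lemma}\label{ricci}
If $X$ preserves $g$ and $J$, there is a function $a$ with $\int_Ma\,\omega^n=0$ such that $(-\rho^\nabla,a)$ is $X$-integral.
\end{lemma}

\begin{proof}
The differential of the flow of $X$ acts $2\pi$-periodically on the unit circle bundle $P$ of $K_J^{-1}$ and preserves its connection. Write the generator as $\widetilde X=X^h+aV$. Then $(-\rho^\nabla,a)$ is $X$-integral, and it remains to integrate $a$.

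Sections of $K_J^{-1}$ are functions $\phi$ on $P$ with $V\phi=-\sqrt{-1}\,\phi$. On them $\nabla_X$ acts as $X^h$ and $\mathfrak L_X$ as $\widetilde X$, so $\nabla_X-\mathfrak L_X=\sqrt{-1}\,a$. Hence $\sqrt{-1}\,a$ is the complex trace of the endomorphism $A=\nabla_X-\mathfrak L_X$ of $(TM,J)$. By (\ref{nabla}),
\[
AY=D_YX-\tfrac12J(D_XJ)Y .
\]
Take an orthonormal frame $e_1,Je_1,\dots,e_n,Je_n$ and put $X^\flat=g(X,\cdot)$. As $D_XJ$ and $DX$ are skew-symmetric,
\[
a=\sum_{i=1}^ng(Ae_i,Je_i)=\sum_{i=1}^ng(D_{e_i}X,Je_i)=\frac12\sum_{i=1}^ndX^\flat(e_i,Je_i).
\]
Thus $a\,\omega^n=\frac n2\,dX^\flat\wedge\omega^{n-1}$, which is exact because $\omega$ is closed.
\end{proof}

\section{The extremal vector field}

\subsection{Definition}
Let $T\subset\mathrm{Ham}(M,\omega)$ be a compact torus with Lie algebra $\mathfrak t$. In \cite{lej} it is taken to be maximal, but we do not need this. Let $\mathfrak t_\omega$ be the space of hamiltonians of elements of $\mathfrak t$ that have mean zero, and fix any $T$-invariant compatible $J$.

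\begin{definition}
Let $z^T_\omega$ be the orthogonal projection of $s^\nabla$ onto $\mathfrak t_\omega$ in $L^2(M,\omega^n)$. The {\it extremal vector field} is $Z^T_\omega=\mathrm{grad}_\omega z^T_\omega\in\mathfrak t$.
\end{definition}

Choose a basis $X_1,\dots,X_r$ of $\mathfrak t$ with $\exp(2\pi X_i)=1$, and a point $p$ fixed by $T$. To find $p$, take an element of $\mathfrak t$ whose flow is dense in $T$ and a maximum point of its hamiltonian. Let $f_i$ be the hamiltonian of $X_i$ that vanishes at $p$, and put $f_0=1$. Then $f_0,\dots,f_r$ is a basis of $\mathbb R\oplus\mathfrak t_\omega$. For $0\leq i,j\leq r$, define
\[
G_{ij}=\frac{(n+1)(n+2)}{(2\pi)^n}\int_Mf_if_j\,\omega^n,\qquad
b_i=\frac{1}{2(2\pi)^n}\int_Mf_i\,s^\nabla\omega^n .
\]

\subsection{Periodicity}

\begin{theorem}\label{main}
If $[\frac{\omega}{2\pi}]$ is integral modulo torsion, then $\nu=\det(G_{ij})$ is a positive integer and $\exp(2\pi\nu Z^T_\omega)=1$.
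\end{theorem}

\begin{proof}
Let $f$ be an integer combination of $f_0,\dots,f_r$ and let $X=\mathrm{grad}_\omega f$. Then $\exp(2\pi X)=1$, $X(p)=0$ and $f(p)\in\mathbb Z$. Lemmas \ref{symp} and \ref{ricci} provide $X$-integral pairs $(\omega,f)$ and $(-\rho^\nabla,a)$ with $\int_Ma\,\omega^n=0$. By Lemma \ref{chern}, with $k=2$ and $k=1$, both of the numbers
\begin{align*}
\int_M(\omega+f)^{n+2}&=\binom{n+2}{2}\int_Mf^2\,\omega^n,\\
\int_M(\omega+f)^n(-\rho^\nabla+a)&=-n\int_Mf\rho^\nabla\wedge\omega^{n-1}=-\frac12\int_Mf\,s^\nabla\omega^n
\end{align*}
lie in $(2\pi)^n\mathbb Z$; the last equality is (\ref{scal}). Applying the first line to $f_i+f_j$, $f_i$ and $f_j$ gives $G_{ij}\in\mathbb Z$. Applying the second to $f_i$ gives $b_i\in\mathbb Z$. The Gram matrix $(G_{ij})$ is positive-definite, so $\nu$ is a positive integer.

Let $\sum_{j=0}^rq_jf_j$ be the orthogonal projection of $s^\nabla$ onto $\mathbb R\oplus\mathfrak t_\omega$. It differs from $z^T_\omega$ by a constant, so $Z^T_\omega=\sum_{j=1}^rq_jX_j$. Taking its inner product with $f_i$ gives
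\[
\sum_{j=0}^rG_{ij}\,q_j=2(n+1)(n+2)\,b_i\qquad(0\leq i\leq r).
\]
By Cramer's rule every $\nu q_j$ is an integer. Hence $\exp(2\pi\nu Z^T_\omega)=1$.
\end{proof}

\begin{remark}
Lejmi shows that $Z^T_\omega$ does not depend on $J$, using a formula for the variation of $s^\nabla$. We did not use this, and under the hypothesis of the theorem it follows from the proof. Indeed, the $b_i$ are integers that vary continuously with $J$, and the space of $T$-invariant compatible structures is path-connected.
\end{remark}

\section{Further remarks and questions}

(1) Every extremal almost-K\"ahler metric has periodic $X=\mathrm{grad}_\omega s^\nabla$ when $[\frac{\omega}{2\pi}]$ is integral modulo torsion, whether or not it is invariant under a maximal torus. Indeed, extremality means that $X$ is Killing \cite{lej}, so the closure of its flow is a torus $T$ preserving $g$ and $\omega$. If $Y\in\mathfrak t$ satisfies $\exp(2\pi Y)=1$, the integral of $\omega(Y,\cdot)$ over a loop is $\pm\frac1{2\pi}$ times the $\omega$-area swept out by the loop, hence an integer. The kernel of $Y\mapsto[\omega(Y,\cdot)]$ is therefore the Lie algebra of a closed subtorus. It contains $X$, so it is all of $\mathfrak t$. Thus $T$ is hamiltonian and $X=Z^T_\omega$, and Theorem \ref{main} applies.

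\smallskip
(2) The integer $\nu$ need not be the least possible. Consider the blow-up of $\mathbb{CP}^2$ with moment polygon $\{x,y\geq0,\ 1\leq x+y\leq2\}$, and let $T$ be the circle with hamiltonian $f_1=x+y-1$. Integrating over the polygon, and using Donaldson's boundary formula \cite[Sec. 3]{don02} for the $b_i$, we find
\[
(G_{ij})=\begin{pmatrix}36&20\\20&14\end{pmatrix},\qquad (b_0,b_1)=(10,6),\qquad Z^T_\omega=\tfrac{48}{13}X_1 .
\]
Here $\nu=104$, although $13$ would do. Is there a topological description of the least admissible integer?

\end{document}
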